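\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bc}{\mathbf C}
\newcommand{\boa}{\mathbf a}
\newcommand{\bob}{\mathbf b}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Hom}{Hom}

\title{Tensor products and Schur positivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lie g$ be a complex simple Lie algebra. Chari, Fourier and Sagaki introduced a preorder on $k$-tuples of dominant weights with a given sum. They proved that the associated tensor products grow along it: always in dimension, and as $\lie g$-modules when the sum is a multiple of a minuscule weight or when $\lie g=\lie{sl}_3$ and $k=2$.

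We give a short, self-contained proof of the whole theorem. Both statements about modules are read off from one quotient of $U(\lie n^-)$. The first is an inclusion between two spaces of relations, and the second is a count of the integers in an interval.
\end{abstract}

\maketitle

\section*{Introduction}

The method of this paper is already visible for $\lie{sl}_2$. Let $f$ be the lowering operator, so that the simple module $V(r)$ of dimension $r+1$ is $\bc[f]/(f^{r+1})$. The simple summands of a finite-dimensional module are counted by the cokernel of $f$. For $V(r)\otimes V(s)$ this cokernel is
$$\bc[f]/(f^{r+1},\,f^{s+1}),$$
and the class of $f^t$ accounts for the summand $V(r+s-2t)$. If $r$ and $s$ move towards each other with their sum fixed, then the ideal shrinks, and so the tensor product gains summands.

Now let $\lie g$ be any complex simple Lie algebra. Chari, Fourier and Sagaki \cite{CFS} compare two tuples of dominant weights with the same sum by asking which is more evenly distributed on every coroot. Their main theorem says that the more even tuple has the tensor product of larger dimension. It also says that one tensor product embeds in the other for multiples of a minuscule weight, and for pairs of weights of $\lie{sl}_3$. They obtain the first embedding from Littelmann paths. For the second they restrict the possible cover relations of the poset and then construct injections between sets of tableaux, case by case.

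We obtain both embeddings from the argument above. The ring $\bc[f]$ becomes $U(\lie n^-)$, and the ideal becomes the sum of a right ideal and a left ideal. For a minuscule weight this sum still shrinks when the two weights move towards each other. For $\lie{sl}_3$ it is spanned by part of a fixed basis of monomials, and we count the remaining ones. We need no combinatorial rule for tensor products and no description of cover relations. The only results assumed are textbook ones: complete reducibility, the Poincar\'e--Birkhoff--Witt (PBW) theorem, and the three facts in Section~\ref{facts}.

Section~\ref{section1} fixes notation. Section~\ref{section2} states the theorem and discusses earlier work, including the origin of each ingredient of our argument. Sections~\ref{section3}, \ref{section4} and~\ref{section5} prove the three parts in turn.

\section{Preliminaries}\label{section1}

\subsection{}
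Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional complex simple Lie algebra, with Weyl group $W$, positive roots $R^+$ and coroots $h_\alpha$. For $i$ in the set $I$ of nodes of the Dynkin diagram, we have the simple root $\alpha_i$, the coroot $h_i=h_{\alpha_i}$, the fundamental weight $\omega_i$ and a Chevalley generator $f_i\in\lie n^-$. Write $\bz_+$ for the nonnegative integers, and put $P^+=\sum_i\bz_+\omega_i$ and $\rho=\sum_i\omega_i$. The weight $\omega_i$ is \emph{minuscule} if $\omega_i(h_\alpha)\le1$ for every $\alpha\in R^+$.

The enveloping algebra $U=U(\lie n^-)$ is the direct sum of its weight spaces $U_\gamma$ for the adjoint action of $\lie h$. Let $\sigma$ be its antipode, that is, the involutive anti-automorphism with $\sigma(x)=-x$ for $x\in\lie n^-$.

\subsection{}\label{facts}
For $\xi\in P^+$, let $V(\xi)$ be the simple module with highest weight $\xi$ and highest weight vector $v_\xi$. We use the following standard facts; see \cite[\S\S21, 24]{Hum}.
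\begin{enumerate}
\item[(a)] The dimension of $V(\xi)$ is $\prod_{\alpha\in R^+}(\xi+\rho)(h_\alpha)/\rho(h_\alpha)$.
\item[(b)] The weights of $V(\xi)$ lie in the convex hull of $W\xi$.
\item[(c)] The map $U\to V(\xi)$, $u\mapsto uv_\xi$, is onto, and its kernel is the left ideal
$$L(\xi)=\sum_{j\in I}Uf_j^{\xi(h_j)+1}.$$
\end{enumerate}
For a finite-dimensional module $M$ and $\nu\in P^+$, set $[M:V(\nu)]=\dim\Hom_{\lie g}(V(\nu),M)$. By complete reducibility, $M$ embeds in $M'$ exactly when $[M:V(\nu)]\le[M':V(\nu)]$ for all $\nu$.

\section{The preorder on \texorpdfstring{$P^+(\lambda,k)$}{tuples of weights} and the main result}\label{section2}

\subsection{}
Fix $\lambda\in P^+$ and $k\ge1$. Let $P^+(\lambda,k)$ consist of the tuples $\blambda=(\lambda_1,\dots,\lambda_k)$ of dominant weights with sum $\lambda$, and put $V(\blambda)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)$. For $\alpha\in R^+$ and $1\le\ell\le k$, let $r_{\alpha,\ell}(\blambda)$ be the sum of the $\ell$ smallest entries of $(\lambda_1(h_\alpha),\dots,\lambda_k(h_\alpha))$. Following \cite{CFS}, write $\blambda\preceq\bmu$ if
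$$r_{\alpha,\ell}(\blambda)\le r_{\alpha,\ell}(\bmu)\qquad\text{for all $\alpha$ and $\ell$},$$
and $\blambda\sim\bmu$ if all of these are equalities. We shall prove the following.

\begin{thm}[{\cite[Theorem 1]{CFS}}]\label{mainthm}
Let $\blambda,\bmu\in P^+(\lambda,k)$ satisfy $\blambda\preceq\bmu$.
\begin{enumerate}
\item[(i)] We have $\dim V(\blambda)\le\dim V(\bmu)$, and equality holds if and only if $\blambda\sim\bmu$.
\item[(ii)] If $\lambda\in\bz_+\omega_i$ with $\omega_i$ minuscule, then $[V(\blambda):V(\nu)]\le[V(\bmu):V(\nu)]$ for all $\nu\in P^+$.
\item[(iii)] If $\lie g$ is of type $A_2$ and $k=2$, then $[V(\blambda):V(\nu)]\le[V(\bmu):V(\nu)]$ for all $\nu\in P^+$.
\end{enumerate}
\end{thm}

\subsection{}
The three lemmas that we use are classical in substance, and each is proved below in a few lines. Lemma~\ref{transfer} is Muirhead's transfer lemma \cite{Mui}, \cite[Chapter II]{HLP}. It replaces the study of covers in \cite[\S3]{CFS}; apart from this, our proof of (i) and our reduction of (ii) to two factors follow that paper. Lemma~\ref{quotient} is a two-sided form of the multiplicity formula of Kostant \cite{Kos} and of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. The monomials of Lemma~\ref{basis} are, up to scalars, Lusztig's canonical basis in type $A_2$ \cite{Lus}, and the idea of counting multiplicities with such a basis is due to Gelfand and Zelevinsky \cite{GZ}.

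Our contribution is the deduction of (ii) and (iii) from Lemma~\ref{quotient}. The proof of (ii) uses the fact that a relation becomes redundant once one highest weight is large enough. This is also the principle behind the stability results of \cite{Kos} and \cite{Fei}.

\subsection{}
In type $A$, the inequalities in (ii) and (iii) say that a difference of products of Schur polynomials is Schur positive. It is conjectured in \cite{CFS} that (iii) holds for every $\lie g$; we do not address that conjecture. In type $A$ it goes back to Lam, Postnikov and Pylyavskyy, who proved important cases in \cite{LPP}, and it was stated in \cite{DP}. Speyer \cite{Spe} has recently proved it in type $A$, by means of the octahedron recurrence, a new model for Littlewood--Richardson coefficients and discrete convexity.

\subsection{}
Other proofs of parts of Theorem~\ref{mainthm} use current algebras or quantum affine algebras. Fourier and Hernandez \cite{FH} prove an analogue of (ii) for Kirillov--Reshetikhin modules, which contains (ii) for simply-laced $\lie g$. Naoi \cite{Nao} lifts (ii) in type $A$ to a surjection of fusion products. Barth and Kus \cite{BK} prove (iii), and its analogue for $C_2$, from a presentation of the fusion product. They establish a straightening law and then match the resulting lattice points with a known tensor product rule.

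The work closest to Section~\ref{section5} is \cite{BK} together with that of B\'egin, Mathieu and Walton \cite{BMW}. Our formula \eqref{formula} is equivalent to the $\lie{sl}_3$ multiplicity formula which the latter authors derived from a generating function and Berenstein--Zelevinsky triangles. Since that formula carries the whole content of (iii), we prove it directly. Finally, Gupta, Raghavan and Viswanath \cite{GRV} study the multiplicity spaces of \cite{Kos,PRV}, and Schur positivity, in the setting of Kostant--Kumar modules.

\section{Proof of \texorpdfstring{Theorem~\ref{mainthm}\,{\rm(i)}}{Theorem 1 (i)}}\label{section3}

\subsection{}\label{transfer}
A \emph{transfer} in a tuple of integers replaces two entries $r,s$ such that $s\ge r+2$ by $r+1,s-1$. A transfer never lowers the smallest entry.

\begin{lem}
Let $\boa,\bob\in\bz^k$ have the same sum. Suppose that, for every $\ell$, the sum of the $\ell$ smallest entries of $\boa$ is at most the corresponding sum for $\bob$. Then finitely many transfers take $\boa$ to a rearrangement of $\bob$.
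\end{lem}

\begin{proof}
Sort both tuples in weakly increasing order, and suppose that $\boa\ne\bob$. As the sums agree, there is a least $n$ with $a_n>b_n$. By the hypothesis for $\ell=n$, there is $m<n$ with $a_m<b_m$; take the greatest one. Then
$$a_m+1\le b_m\le b_n\le a_n-1,\qquad a_j=b_j\quad(m<j<n).$$
So raising $a_m$ and lowering $a_n$ by one is a transfer, and the new tuple $\boa'$ is still sorted. It satisfies the hypothesis: we have $a'_j\le b_j$ for all $j<n$, and the partial sums with $\ell\ge n$ are unchanged. Since $\sum_j|a_j-b_j|$ has decreased, we conclude by induction.
\end{proof}

\subsection{}
\emph{Proof of Theorem~\ref{mainthm}\,(i).}
For $\alpha\in R^+$, the lemma applies to the positive integers $a_m=(\lambda_m+\rho)(h_\alpha)$ and $b_m=(\mu_m+\rho)(h_\alpha)$, where $1\le m\le k$. Each transfer strictly increases the product of the entries, because $(r+1)(s-1)-rs=s-r-1>0$. Hence
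$$\prod_{m=1}^k(\lambda_m+\rho)(h_\alpha)\le\prod_{m=1}^k(\mu_m+\rho)(h_\alpha).$$
Equality holds exactly when $\bob$ is a rearrangement of $\boa$, that is, when $r_{\alpha,\ell}(\blambda)=r_{\alpha,\ell}(\bmu)$ for all $\ell$. Multiply over $\alpha\in R^+$ and use \ref{facts}(a). \qed

\section{Proof of \texorpdfstring{Theorem~\ref{mainthm}\,{\rm(ii)}}{Theorem 1 (ii)}}\label{section4}

\subsection{}\label{minuscule}
If $\lambda\in\bz_+\omega_i$, then $\lambda_m=a_m\omega_i$ and $\mu_m=b_m\omega_i$ with $a_m,b_m\in\bz_+$. Taking $\alpha=\alpha_i$ in the definition of $\preceq$ shows that Lemma~\ref{transfer} applies to $\boa$ and $\bob$. An embedding remains an embedding after tensoring with further modules, and the order of the factors is immaterial. Part (ii) therefore reduces to a single transfer, which is covered by the next statement.

\begin{prop}
If $\omega_i$ is minuscule and $s>r\ge0$ are integers, then $V(s\omega_i)\otimes V(r\omega_i)$ embeds in $V((s-1)\omega_i)\otimes V((r+1)\omega_i)$.
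\end{prop}

\subsection{}\label{quotient}
For arbitrary $\xi,\eta\in P^+$, consider the graded subspace of $U$ given by
$$J(\xi,\eta)=\sigma(L(\xi))+L(\eta)=\sum_{j\in I}f_j^{\xi(h_j)+1}U+\sum_{j\in I}Uf_j^{\eta(h_j)+1}.$$

\begin{lem}
For all $\nu\in P^+$, we have $[V(\xi)\otimes V(\eta):V(\nu)]=\dim\bigl(U/J(\xi,\eta)\bigr)_{\nu-\xi-\eta}$.
\end{lem}

\begin{proof}
Put $M=V(\xi)\otimes V(\eta)$. Each simple summand of $M$ contributes its highest weight line to $M/\lie n^-M$, so $[M:V(\nu)]=\dim(M/\lie n^-M)_\nu$. Make $V(\xi)$ a right $U$-module by $v\cdot u=\sigma(u)v$. Then $\lie n^-M$ is spanned by the elements $v\otimes xv'-(v\cdot x)\otimes v'$ with $x\in\lie n^-$. Since $\lie n^-$ generates $U$, fact \ref{facts}(c) gives
$$M/\lie n^-M=V(\xi)\otimes_UV(\eta)\cong\bigl(U/\sigma(L(\xi))\bigr)\otimes_U\bigl(U/L(\eta)\bigr)\cong U/J(\xi,\eta).$$
Here $u\in U_\gamma$ corresponds to $v_\xi\otimes uv_\eta$, which has weight $\xi+\eta+\gamma$.
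\end{proof}

\subsection{}
\emph{Proof of Proposition~\ref{minuscule}.}
By Lemma~\ref{quotient}, it is enough to show that
$$J\bigl((s-1)\omega_i,(r+1)\omega_i\bigr)\subset J(s\omega_i,r\omega_i).$$
The left side is the sum of $f_i^sU$, of $Uf_i^{r+2}$, and of the spaces $f_jU$ and $Uf_j$ for $j\ne i$. All but the first lie in the right side by definition. As $\omega_i$ is minuscule, \ref{facts}(b) shows that the eigenvalues of $h_i$ on $V(r\omega_i)$ lie in $[-r,r]$. The operator $f_i^s$ lowers them by $2s>2r$, so it vanishes on $V(r\omega_i)\cong U/L(r\omega_i)$. This means that $f_i^sU\subset L(r\omega_i)\subset J(s\omega_i,r\omega_i)$. \qed

\begin{rem}
We used only that $|(w\omega_i)(h_i)|\le1$ for all $w\in W$. Thus the same proof gives (ii) for $\omega_1$ in type $B_n$ and for $\omega_n$ in type $C_n$ (Bourbaki's numbering), which are not minuscule.
\end{rem}

\section{Proof of \texorpdfstring{Theorem~\ref{mainthm}\,{\rm(iii)}}{Theorem 1 (iii)}}\label{section5}

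Let $\lie g$ be of type $A_2$, and put $\theta=\alpha_1+\alpha_2$, so that $h_\theta=h_1+h_2$. Fix $\nu\in P^+$. By Lemma~\ref{quotient}, both multiplicities in (iii) vanish unless $\lambda-\nu=p\alpha_1+q\alpha_2$ with $p,q\in\bz_+$. The preorder does not depend on the numbering of the simple roots, so we may assume that $p\ge q$.

\subsection{}\label{basis}
\begin{lem}
The monomials $B_t=f_2^tf_1^pf_2^{q-t}$, for $0\le t\le q$, form a basis of $U_{\nu-\lambda}$. For $a\in\bz_+$, the intersections of $U_{\nu-\lambda}$ with
$$f_1^aU,\qquad Uf_2^a,\qquad Uf_1^a,\qquad f_2^aU$$
are spanned by the $B_t$ which satisfy, respectively,
$$p-t\ge a,\qquad q-t\ge a,\qquad p-q+t\ge a,\qquad t\ge a.$$
\end{lem}

\begin{proof}
The element $z=[f_2,f_1]$ is central in $U$. By the PBW theorem, the monomials $F_t=f_1^{p-t}z^tf_2^{q-t}$, for $0\le t\le q$, form a basis of $U_{\nu-\lambda}$. The first two intersections are spanned by the $F_t$ with $p-t\ge a$ and with $q-t\ge a$, respectively. Both conditions select an initial segment of this basis. Repeated use of $f_2f_1^n=f_1^nf_2+nf_1^{n-1}z$ gives
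$$B_t=\sum_{j=0}^t\binom tj\frac{p!}{(p-j)!}\,F_j.$$
The coefficient of $F_t$ is nonzero, so $B_0,\dots,B_t$ and $F_0,\dots,F_t$ have the same span for every $t$. This proves that the $B_t$ form a basis, and settles the first two intersections. The other two follow by applying $\sigma$, which exchanges $f_j^aU$ with $Uf_j^a$ and sends $B_t$ to $\pm B_{q-t}$.
\end{proof}

\subsection{}
\emph{Proof of Theorem~\ref{mainthm}\,(iii).}
Let $\blambda=(\xi,\eta)\in P^+(\lambda,2)$. By Lemmas~\ref{quotient} and~\ref{basis}, the multiplicity $[V(\blambda):V(\nu)]$ is the number of $B_t$ lying in none of the four summands of $J(\xi,\eta)$. It is thus the number of integers $t$ such that
$$\max\{0,\ p-\xi(h_1),\ q-\eta(h_2)\}\ \le\ t\ \le\ \min\{q,\ \xi(h_2),\ \eta(h_1)-p+q\}.$$
Subtracting each lower bound from each upper bound gives nine numbers:
$$\begin{array}{c|ccc}
 & q & \xi(h_2) & \eta(h_1)-p+q\\ \hline
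0 & q & \xi(h_2) & \eta(h_1)-p+q\\
p-\xi(h_1) & \xi(h_1)-p+q & \xi(h_\theta)-p & \lambda(h_1)-2p+q\\
q-\eta(h_2) & \eta(h_2) & \lambda(h_2)-q & \eta(h_\theta)-p
\end{array}$$
Three of them do not depend on $\blambda$. The other six form three pairs, one for each positive root $\alpha$, and $\min\{\xi(h_\alpha),\eta(h_\alpha)\}=r_{\alpha,1}(\blambda)$. With $d=\min\{q,\ \lambda(h_1)-2p+q,\ \lambda(h_2)-q\}$, we obtain
\begin{equation}\label{formula}
[V(\blambda):V(\nu)]=\max\Bigl\{0,\ 1+\min\bigl\{d,\ r_{\alpha_1,1}(\blambda)-p+q,\ r_{\alpha_2,1}(\blambda),\ r_{\theta,1}(\blambda)-p\bigr\}\Bigr\}.
\end{equation}
The integers $p$, $q$ and $d$ depend only on $\lambda$ and $\nu$, and the right side is a weakly increasing function of each $r_{\alpha,1}(\blambda)$. Hence $\blambda\preceq\bmu$ implies $[V(\blambda):V(\nu)]\le[V(\bmu):V(\nu)]$. \qed

\begin{thebibliography}{BMW92}

\bibitem[BK20]{BK}
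L.~Barth and D.~Kus, \emph{Graded decompositions of fusion products in rank two}, arXiv:2004.01889.

\bibitem[BMW92]{BMW}
L.~B\'egin, P.~Mathieu and M.~A. Walton, \emph{$\widehat{su}(3)_k$ fusion coefficients}, Modern Phys. Lett. A \textbf{7} (1992); arXiv:hep-th/9206032.

\bibitem[CFS14]{CFS}
V.~Chari, G.~Fourier and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961; arXiv:1210.6184. Our numbering refers to the arXiv version.

\bibitem[DP07]{DP}
G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\lie{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

\bibitem[Fei78]{Fei}
A.~J. Feingold, \emph{Zones of uniform decomposition in tensor products}, Proc. Amer. Math. Soc. \textbf{70} (1978), 109--113.

\bibitem[FH14]{FH}
G.~Fourier and D.~Hernandez, \emph{Schur positivity and Kirillov--Reshetikhin modules}, SIGMA \textbf{10} (2014), Paper 058.

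\bibitem[GRV26]{GRV}
M.~Gupta, K.~N. Raghavan and S.~Viswanath, \emph{Kostant--Kumar modules: presentation and multiplicities}, arXiv:2608.14098.

\bibitem[GZ86]{GZ}
I.~M. Gelfand and A.~V. Zelevinsky, \emph{Multiplicities and proper bases for $gl_n$}, in: Group theoretical methods in physics, Vol.~II (Yurmala, 1985), 1986, 147--159.

\bibitem[HLP52]{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[Hum72]{Hum}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[Kos59]{Kos}
B.~Kostant, \emph{A formula for the multiplicity of a weight}, Trans. Amer. Math. Soc. \textbf{93} (1959), 53--73.

\bibitem[LPP07]{LPP}
T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem[Lus90]{Lus}
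G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem[Mui03]{Mui}
R.~F. Muirhead, \emph{Some methods applicable to identities and inequalities of symmetric algebraic functions of $n$ letters}, Proc. Edinburgh Math. Soc. \textbf{21} (1903), 144--157.

\bibitem[Nao15]{Nao}
K.~Naoi, \emph{Defining relations of fusion products and Schur positivity}, arXiv:1504.00109.

\bibitem[PRV67]{PRV}
K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[Spe26]{Spe}
D.~E. Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\end{thebibliography}

\end{document}
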